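\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{{\rm TR}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\T}{{\rm T}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\AT}{A${\mathbb T}$-algebra}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dfn}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Berg's technique and the tracial topological rank\\ of crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

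\begin{abstract}
Let $\alpha$ be an automorphism with the tracial Rokhlin property of a unital separable simple \CA\ $A$ with $\tr(A)\le 1$, and suppose that some positive power of $\alpha$ is approximately inner. We give a short proof of the theorem of Lin and Osaka that $\tr(A\rtimes_\alpha\Z)\le \tr(A)$ and that $\alpha$ has the tracial cyclic Rokhlin property. Both conclusions come from one explicit rotation which joins the two ends of a Rokhlin tower. The proof uses no nuclearity, $K$-theory or classification. Kishimoto's conjecture then follows in the usual way. We also show by an example that, without the assumption on a power of $\alpha$, the tracial cyclic Rokhlin property gives no bound on the tracial rank of the crossed product.
\end{abstract}

\section{Introduction}

Rokhlin towers have been a basic tool for automorphisms of operator algebras since the work of Connes (\cite{C}) and of Herman and Ocneanu (\cite{HO}). Kishimoto conjectured that unital simple \AT s of real rank zero are preserved by crossed products by approximately inner automorphisms which are sufficiently outer, and he confirmed this in a number of cases (see \cite{K95}, \cite{K98}).

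Lin and Osaka (\cite{LO}) derived the conjecture, with outerness understood as the tracial Rokhlin property, from the following theorem.

\medskip
{\it Let $A$ be a unital separable simple \CA\ with $\tr(A)\le k$, where $k=0$ or $1$. Let $\alpha\in\Aut(A)$ have the tracial Rokhlin property, and let $\alpha^r$ be approximately inner for some $r\ge1$. Then $\alpha$ has the tracial cyclic Rokhlin property and $\tr(A\rtimes_\alpha\Z)\le k$.}
\medskip

\noindent
See Theorems 3.4 and 3.9 of \cite{LO}; all references to that paper are to its arXiv version. The argument there regroups a tower so that adjacent levels become centrally equivalent, builds from it a matrix algebra on which $\alpha$ resembles a shift, and applies a lemma of Kishimoto (\cite[Lemma 2.1]{K95}) to obtain cyclic towers. It then appeals to \cite[Theorem 2.9]{LO}, which asserts that cyclic towers alone bound the tracial rank of the crossed product. Lin later gave a proof of that last step (\cite[Theorem 3.4]{L06}) when $A$ is nuclear, satisfies the Universal Coefficient Theorem (UCT) and has tracial rank zero, and a power of $\alpha$ is trivial in $KL(A,A)$. It uses the classification of $A$, uniqueness theorems for homomorphisms, Bott maps and a homotopy lemma, and it is the basis of \cite{Hua}. Approaches through Jiang--Su stability and comparison (\cite{MS}, \cite{ELNW}) treat more general actions, but reach tracial rank zero only under nuclearity and the UCT.

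Our proof is direct. Choose a unitary $v\in A$ which nearly implements a large power $\alpha^L$, and then a tower $e_0,\dots,e_N$ which nearly commutes with $v$. If $u$ is the canonical unitary of the crossed product, then $u^Lv^*e_0$ carries $e_0$ to $e_L$ and nearly commutes with a given finite subset of $A$. Rotating slowly along this partial isometry closes the tower into a loop. The sum of the levels of the loop is a large projection which nearly commutes with $u$ as well. It lies in $\sum_{i,j}e_iAu^{i-j}e_j$, which is a corner of $M_{N+1}(A)$ and so has tracial rank at most $k$. This proves the bound (Theorem \ref{Trank}), without passing through the cyclic property. Replacing $u^L$ by a unitary of $A$ in the same formula proves the cyclic property (Theorem \ref{Tcyc}). The case $r>1$ needs no extra work, since $L$ can be taken to be a multiple of $r$.

The rotation is Berg's technique (\cite{B}); for an early use of such rotations in crossed products see \cite{PV2}. The closest argument we know is that of Lin and Phillips for minimal homeomorphisms (\cite{LP}). They splice a tower in this way inside an orbit-breaking subalgebra and then use the tracial rank of that subalgebra. Subalgebras attached to towers were used for the tracial Rokhlin property by Osaka and Phillips (\cite[Section 2]{OP1}). The partial isometry in the proof of Theorem \ref{Tcyc} is constructed as in \cite[Lemma 3.1]{LO}. What we add is the observation that splicing along $u^Lv^*e_0$ stays inside the subalgebra of the tower.

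We do not prove the intermediate statement \cite[Theorem 2.9]{LO}, because it is false in the generality in which it is stated. Section 4 gives a counterexample. That section is not needed for the proof of the theorem above.

\section{The Rokhlin properties}

We use the following conventions.

\begin{itemize}
\item[(i)] Simple \CA s are assumed to be infinite dimensional. The set of tracial states of $A$ is $\T(A)$. We write $x\in_\ep C$ if ${\rm dist}(x,C)<\ep$.

\item[(ii)] For a projection $p$ and a positive element $b$ in a \CA\ $B$, $[p]\le[b]$ means that $p$ is Murray--von Neumann equivalent to a projection in $\overline{bBb}$. This holds if $pbp\ge\lambda p$ for some $\lambda>0$, as the partial isometry $b^{1/2}(pbp)^{-1/2}$ shows. In particular $[p]\le[1-f]$ if $f$ is a projection with $\|pf\|<1$.

\item[(iii)] For $\alpha\in\Aut(A)$ we put $B=A\rtimes_\alpha\Z$. The canonical unitary $u\in B$ satisfies $uau^*=\alpha(a)$, and $\E:B\to A$ is the canonical faithful conditional expectation.

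\item[(iv)] The algebra $B_\infty=\ell^\infty(B)/c_0(B)$ contains $B$, as the constant sequences, and $A_\infty$. Conjugation by $u$ preserves $A_\infty$ and the commutant of $A$. For any \CA s $D_n$, finitely many mutually orthogonal projections in $\prod D_n/\bigoplus D_n$ lift to mutually orthogonal projections in $\prod D_n$.
\end{itemize}

\begin{Dfn}[\cite{L01}]\label{Drank}
Let ${\mathcal I}^{(k)}$ consist of the finite direct sums of unital corners of algebras $M_n(C(X))$, with $X$ a finite CW complex of dimension at most $k$. A unital simple \CA\ $A$ has $\tr(A)\le k$ if, given a finite set $\F\subset A$, $\ep>0$ and $x\in A_+\setminus\{0\}$, there is a \SCA\ $C\in{\mathcal I}^{(k)}$ with unit $g$ such that $[1-g]\le[x]$ and
$$
\|gy-yg\|<\ep,\qquad gyg\in_\ep C\qquad(y\in\F).
$$
\end{Dfn}

\begin{Remark}\label{Rfacts}
Let $A$ be unital, separable and simple with $\tr(A)\le k\le1$. We use the following standard facts; see \cite[Sections 5 and 6]{L01}, \cite[Sections 3 and 4]{L07} and \cite[3.5.6, 3.5.7]{Lbk}.
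\begin{itemize}
\item[(a)] Every nonzero unital corner of $M_n(A)$ is simple and has tracial rank at most $k$.
\item[(b)] $\T(A)\ne\emptyset$, and projections $p,q\in A$ with $\tau(p)<\tau(q)$ for all $\tau\in\T(A)$ satisfy $[p]\le[q]$.
\item[(c)] Every nonzero hereditary \SCA\ of $A$ contains a nonzero projection. Consequently every nonzero projection is a sum of two nonzero projections, and for nonzero projections $e,q$ there is a nonzero projection $d\le e$ with $[d]\le[q]$.
\end{itemize}
By simplicity and compactness, $\min_{\tau\in\T(A)}\tau(q)>0$ for each nonzero projection $q$.
\end{Remark}

\begin{Dfn}[\cite{OP1}, \cite{LO}]\label{DRok}
An automorphism $\alpha$ of a unital simple \CA\ $A$ has the {\it tracial Rokhlin property} if, given a finite set $\F\subset A$, $\ep>0$, $N\ge1$ and $x\in A_+\setminus\{0\}$, there are mutually orthogonal projections $e_0,\dots,e_N\in A$ with
\begin{itemize}
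\item[(1)] $\|\alpha(e_j)-e_{j+1}\|<\ep$ for $0\le j<N$;
\item[(2)] $\|e_ja-ae_j\|<\ep$ for all $j$ and all $a\in\F$;
\item[(3)] $[1-\sum_je_j]\le[x]$.
\end{itemize}
If one can always arrange $\|\alpha(e_N)-e_0\|<\ep$ as well, then $\alpha$ has the {\it tracial cyclic Rokhlin property}.
\end{Dfn}

If $A$ has a tracial state, $\ep\le1$ and $x$ is a projection different from $1$, then every $e_j$ is nonzero. Otherwise all of them would vanish by (1), and (3) would contradict the faithfulness of the trace.

The next lemma is known (\cite{K81}, \cite{JO}). The towers give a quick proof.

\begin{Lem}\label{Lsimple}
Let $A$ be a unital separable simple \CA\ with $\tr(A)\le1$, and let $\alpha$ have the tracial Rokhlin property. For each $b\in B_+\setminus\{0\}$ there is a nonzero projection $q\in A$ with $[q]\le[b]$ in $B$. In particular, $B$ is simple.
\end{Lem}

\begin{proof}
Let $0<2\lambda<\|\E(b)\|$. A nonzero projection $d$ in the hereditary subalgebra of $A$ generated by $(\E(b)-2\lambda)_+$ satisfies $d\E(b)d\ge2\lambda d$. The bases of higher and higher towers, with tolerances tending to zero, define a nonzero projection $e\in A_\infty\cap A'$ with $eu^ie=0$ for all $i\ne0$. Thus $ebe=e\E(b)$, and $(ed)b(ed)\ge2\lambda ed$. The homomorphism $a\mapsto ea$ is injective on the simple algebra $A$, so $ed\ne0$. Lift $ed$ to a sequence of projections in $A$. A sufficiently late nonzero term $q$ satisfies $qbq\ge\lambda q$, so $[q]\le[b]$. The ideal generated by $b$ contains $q$, and hence contains $1$.
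\end{proof}

\section{Approximately inner automorphisms}

The first lemma closes a tower into a loop.

\begin{Lem}\label{Lberg}
Let $1\le m<L$. In a unital \CA, let $u$ be a unitary, let $e_0,\dots,e_{L+m}$ be mutually orthogonal projections with $ue_ju^*=e_{j+1}$ for $j<L+m$, and let $w$ satisfy $w^*w=e_0$ and $ww^*=e_L$. Put
$$
w_j=u^jwu^{-j},\qquad
x_j=\sin\Big(\frac{\pi j}{2m}\Big)e_j+\cos\Big(\frac{\pi j}{2m}\Big)w_j\qquad(0\le j\le m),
$$
$$
p_j=x_jx_j^*\quad(0\le j\le m),\qquad p_j=e_j\quad(m\le j\le L).
$$
Then $p_1,\dots,p_L$ are mutually orthogonal projections and $p_0=p_L$. For every $J\subset\Z/L\Z$, the projection $p_J=\sum_{j\in J}p_j$ satisfies
$$
\|up_Ju^*-p_{J+1}\|\le\pi/m .
$$
\end{Lem}

\begin{proof}
The partial isometry $w_j$ goes from $e_j$ to $e_{L+j}$, so
\begin{equation}\label{Erot}
(se_j+tw_j)^*(se_j+tw_j)=(s^2+t^2)e_j\qquad(s,t\in{\mathbb R}).
\end{equation}
Hence, for $j\le m$, $x_j$ is a partial isometry and $p_j$ is a projection under $e_j+e_{L+j}$. This gives the orthogonality. Also $x_m=e_m$, so the two definitions of $p_m$ agree, and $p_0=ww^*=p_L$.

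The difference $up_{j-1}u^*-p_j$ vanishes for $m<j\le L$. For $1\le j\le m$ it lies in the corner of $e_j+e_{L+j}$, and by (\ref{Erot}) its norm is at most $2\|ux_{j-1}u^*-x_j\|\le\pi/m$. These corners are mutually orthogonal, so any sum of distinct differences has norm at most $\pi/m$.
\end{proof}

In the next three statements, $A$ is a unital separable simple \CA\ with $\tr(A)\le k$, where $k=0$ or $1$, the automorphism $\alpha$ has the tracial Rokhlin property, and $\alpha^r$ is approximately inner for some $r\ge1$. Fix finite sets $\F_1\subset\F_2\subset\cdots$ with dense union in $A$.

\begin{Lem}\label{Ltower}
Let $q\in A$ be a nonzero projection. For every sufficiently large multiple $m$ of $r$, with $L=m^2$ and $N=L+m$, there are a unitary $v\in A_\infty$ and, for each $n$, nonzero mutually orthogonal projections $e_0^{(n)},\dots,e_N^{(n)}\in A$ such that:
\begin{itemize}
\item[{\rm(1)}] $vav^*=\alpha^L(a)$ for all $a\in A$;
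\item[{\rm(2)}] the projections $e_j=(e_j^{(n)})_n\in A_\infty$ commute with $A$ and with $v$, and $ue_ju^*=e_{j+1}$ for $j<N$;
\item[{\rm(3)}] $f^{(n)}=\sum_{j=m}^Le_j^{(n)}$ satisfies $[1-f^{(n)}]\le[q]$ in $A$.
\end{itemize}
\end{Lem}

\begin{proof}
Write $q=q'+q''$ with nonzero projections $q',q''$, and let $2/m<\min_\tau\tau(q'')$. Since $\alpha^L$ is approximately inner, there is a sequence of unitaries $v=(v_n)$ satisfying (1). For each $n$, apply Definition \ref{DRok} to $\F_n\cup\{v_n\}$, $1/n$, $N$ and $q'$. This gives (2).

Let $\tau\in\T(A)$. Projections at distance less than $1$ are equivalent, so $\alpha(e_j^{(n)})$ is equivalent to $e_{j+1}^{(n)}$. Since $\tau\circ\alpha^m=\tau$, it follows that $j\mapsto\tau(e_j^{(n)})$ has period $m$. All runs of $m$ consecutive levels therefore have the same total trace. This is at most $1/m$, because the tower contains $m$ disjoint runs. Now $1-f^{(n)}$ is the sum of the remainder of the tower and two runs. Hence $\tau(1-f^{(n)})\le\tau(q')+2/m<\tau(q)$, and (3) follows from \ref{Rfacts}(b).
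\end{proof}

\begin{thm}\label{Trank}
The crossed product $B=A\rtimes_\alpha\Z$ is simple and $\tr(B)\le k$.
\end{thm}

\begin{proof}
Let $\F\subset B$ be finite, $\ep>0$ and $b\in B_+\setminus\{0\}$. By Lemma \ref{Lsimple}, $B$ is simple and there are nonzero orthogonal projections $q_1,q_2\in A$ with $[q_1+q_2]\le[b]$. We may assume that each $y\in\F$ is a finite sum $\sum_ia_iu^i$ with $a_i\in A$. Apply Lemma \ref{Ltower} to $q_1$, with $m$ so large that $(\pi/m)\sum_i|i|\,\|a_i\|<\ep$ for each $y\in\F$.

The unitary $u^Lv^*$ commutes with $A$ and conjugates $e_0$ to $e_L$. So Lemma \ref{Lberg} applies in $B_\infty$ with
$$
w=u^Lv^*e_0 .
$$
The projection $p=p_1+\dots+p_L$ commutes with $A$ and satisfies
$$
\|up-pu\|\le\pi/m,\qquad f\le p\le e_0+\dots+e_{N-1},
$$
where $f=(f^{(n)})_n$.

Consider
$$
D_n=\sum_{i,j=0}^Ne_i^{(n)}Au^{i-j}e_j^{(n)}\subset B .
$$
The row $T=(e_0^{(n)},e_1^{(n)}u,\dots,e_N^{(n)}u^N)$ is a partial isometry, with $T^*T={\rm diag}(\alpha^{-j}(e_j^{(n)}))\in M_{N+1}(A)$. Thus $c\mapsto TcT^*$ is an isomorphism from a corner of $M_{N+1}(A)$ onto $D_n$. The image $D$ of $\prod D_n$ in $B_\infty$ contains
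$$
ae_j\ \ (a\in A),\qquad ue_j=e_{j+1}ue_j\ \ (j<N),\qquad
w_j=e_{L+j}\,\alpha^{L+j}(v^*)u^Le_j\ \ (j\le m).
$$
Hence $D$ contains $p$, $Ap$ and $up$.

Put $s_0=p$, and $s_i=(pup)^i$, $s_{-i}=s_i^*$ for $i>0$. By induction, $s_i$ is within $|i|\pi/m$ of both $u^ip$ and $pu^i$. So for $y=\sum_ia_iu^i\in\F$, the element $\sum_ia_is_i\in pDp$ is at distance less than $\ep$ from both $yp$ and $py$.

Lift $p-f$ to projections in $(1-f^{(n)})D_n(1-f^{(n)})$, add $f^{(n)}$, and fix a large $n$. We obtain a projection $P\in D_n$ with $P\ge f^{(n)}$ and, for each $y\in\F$, an element $y'\in PD_nP$ with
\begin{equation}\label{Eapp}
\|yP-y'\|<\ep,\qquad\|Py-y'\|<\ep .
\end{equation}
Choose a nonzero projection $d\le e_m^{(n)}$ in $A$ with $[d]\le[q_2]$. Then $d\in PD_nP$. By \ref{Rfacts}(a), $\tr(PD_nP)\le k$. So there is $C\subset PD_nP$ in ${\mathcal I}^{(k)}$, with unit $g$, such that $[P-g]\le[d]$, $\|gy'-y'g\|<\ep$ and $gy'g\in_\ep C$ for all $y\in\F$. By (\ref{Eapp}),
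$$
\|gy-yg\|<3\ep,\qquad gyg\in_{2\ep}C\qquad(y\in\F).
$$
Finally, $[1-P]\le[q_1]$ and $[P-g]\le[q_2]$, so $[1-g]\le[b]$.
\end{proof}

\begin{thm}\label{Tcyc}
The automorphism $\alpha$ has the tracial cyclic Rokhlin property.
\end{thm}

\begin{proof}
Let $\F$, $\ep$ and $x$ be as in Definition \ref{DRok}, and let $l$ be the required number of levels. Apply Lemma \ref{Ltower} to a nonzero projection $q\in\overline{xAx}$, with $m$ a multiple of $rl$ and $\pi/m<\ep$. Choose unitaries $z_n\in A$ which implement $\alpha^L$ within $1/n$ on $\F_n\cup\{e_0^{(n)}\}$, and put $z=(z_n)\in A_\infty$. Then $zv^*$ commutes with $A$ and conjugates $e_0$ to $e_L$. Apply Lemma \ref{Lberg} with
$$
w=zv^*e_0 .
$$
This time every $p_j$ lies in $A_\infty\cap A'$. For $i\in\Z/l\Z$, let $P_i$ be the sum of those $p_j$, $1\le j\le L$, with $j\equiv i \pmod l$. Since $l$ divides $L$, we have $\|\alpha(P_i)-P_{i+1}\|<\ep$ for all $i\in\Z/l\Z$. Also $\sum_iP_i\ge(f^{(n)})_n$.

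Lift the $P_i$ to mutually orthogonal projections $P_i^{(n)}\in A$. For large $n$ they commute with $\F$ within $\ep$, they are cyclically permuted by $\alpha$ within $\ep$, and $\|(1-\sum_iP_i^{(n)})f^{(n)}\|<1$. The last inequality gives $[1-\sum_iP_i^{(n)}]\le[1-f^{(n)}]\le[x]$.
\end{proof}

This completes the proof of the theorem stated in the introduction. Its applications (\cite[3.5, 3.6, 3.7 and the last part of 3.9]{LO}) are obtained as in \cite{LO}, from the following results.

\begin{itemize}
\item[(A)] A unital separable simple nuclear \CA\ with tracial rank at most one which satisfies the UCT is an AH-algebra with no dimension growth, and is determined among such algebras by its Elliott invariant (\cite{L04}, \cite{L07}). It has real rank zero if its tracial rank is zero. By the range results in \cite{Ell} and \cite{V}, it is an \AT\ if its $K$-groups are torsion free.

\item[(B)] A unital simple \AT\ has tracial rank at most one, and has tracial rank zero if it has real rank zero (\cite{L01}, \cite{L07}).

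\item[(C)] Let $A$ be unital, separable and simple, with $\tr(A)=0$ and a unique tracial state $\tau$. If no nonzero power of $\alpha$ extends to an inner automorphism of $\pi_\tau(A)''$, then $\alpha$ has the tracial Rokhlin property (\cite[Section 2]{OP2}). The hypothesis holds if every nonzero power of $\alpha$ is uniformly outer in the sense of \cite{K96} (\cite[Lemma 4.4]{K96}).
\end{itemize}

\begin{Cor}\label{CAH}
Let $A$ be a unital separable simple \CA, and let $\alpha\in\Aut(A)$ have an approximately inner positive power. Assume one of the following:
\begin{itemize}
\item[{\rm(1)}] $\tr(A)\le1$ and $\alpha$ has the tracial Rokhlin property;
\item[{\rm(2)}] $\tr(A)=0$, $A$ has a unique tracial state, and every nonzero power of $\alpha$ is uniformly outer.
\end{itemize}
Then $\alpha$ has the tracial cyclic Rokhlin property and $\tr(A\rtimes_\alpha\Z)\le\tr(A)$. If $A$ is also nuclear and satisfies the UCT, then $A\rtimes_\alpha\Z$ is a simple AH-algebra with no dimension growth, of real rank zero when $\tr(A)=0$.
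\end{Cor}

\begin{proof}
By (C), (2) implies (1). Apply Theorems \ref{Trank} and \ref{Tcyc}. Nuclearity and the UCT pass to crossed products by $\Z$ (see \cite{RS}), so (A) gives the last assertion.
\end{proof}

Nuclearity is left implicit in the corresponding statements of \cite{LO}. It is forced by the last conclusion, since $A$ is the range of a conditional expectation on the crossed product.

\begin{Cor}[Kishimoto's conjecture]\label{CAT}
Let $\alpha$ be an approximately inner automorphism of a unital simple \AT\ $A$. Suppose that $\alpha$ has the tracial Rokhlin property, or that $A$ has real rank zero and a unique tracial state and all nonzero powers of $\alpha$ are uniformly outer. Then $A\rtimes_\alpha\Z$ is a unital simple \AT. It has real rank zero if $A$ does.
\end{Cor}

\begin{proof}
Since $\alpha$ acts trivially on $K$-theory, the Pimsner--Voiculescu sequence (\cite{PV1}) gives exact sequences
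$$
0\to K_i(A)\to K_i(A\rtimes_\alpha\Z)\to K_{1-i}(A)\to0\qquad(i=0,1).
$$
So the middle groups are torsion free. Apply (B), Corollary \ref{CAH} and (A).
\end{proof}

\section{An example}

We construct a unital separable simple \CA\ $A$ with $\tr(A)=0$ and an automorphism with the tracial cyclic Rokhlin property whose crossed product does not have finite tracial rank. Thus the assumption on $\alpha^r$ in Theorem \ref{Trank} cannot be dropped, and \cite[Theorem 2.9]{LO} needs an additional hypothesis. In the notation of its proof, the step which fails is the assertion $pwp\in D$. The algebra $D$ generated by $e_1Ae_1$ and $e_2we_1$ need not contain $e_1we_2$.

Our algebra resembles Dadarlat's nonnuclear tracially AF algebras (\cite{D}). The obstruction combines a spectral gap with an operator which shifts a sequence of representations. This idea comes from Ozawa's proof that the hyperfinite II$_1$ factor is not quasidiagonal (\cite{Oz}), which builds on work of Wassermann.

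Let $\sigma_n$, $n\ge0$, be the irreducible representation of $SO(3)$ of dimension $2n+1$, with $\sigma_1(g)=g$. Recall that $\sigma_n$ is contained in $\sigma_{n+1}\otimes\sigma_1$. By \cite{LPS} there are a finite symmetric set $S\subset SO(3)$ and $0<\lambda<1$ such that
\begin{equation}\label{Egap}
\Big\|\frac1{|S|}\sum_{s\in S}\sigma_n(s)\Big\|\le\lambda\qquad(n\ge1).
\end{equation}

\begin{Ex}\label{Ex}
Let $Q=\bigotimes_{n\ge2}M_n$ and $U=Q\otimes\bigotimes_{i\in\Z}M_4$, and let $R$ be the weak closure of $U$ in the representation given by its trace $\tau$. Let $\iota_i:M_4\to U$ be the embedding in position $i$. Let $\alpha$ act on each factor $M_n$ of $Q$ as conjugation by the cyclic shift, and let $\alpha\circ\iota_i=\iota_{i+1}$. It extends to $R$.

Write $E_{ab}$, $0\le a,b\le3$, for the matrix units of $M_4$, and put $\hat g=0\oplus g\in M_4$ for $g\in SO(3)$. The projections
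$$
h_{i,n}=1-\iota_i(\hat1)\cdots\iota_n(\hat1)\in U\qquad(n\ge i)
$$
increase strongly to $1$ as $n\to\infty$. Hence the orthogonal sum
$$
\pi_i(g)=\sum_{n\ge i}\iota_i(\hat g)\cdots\iota_{n-1}(\hat g)\,\iota_n(E_{00})
$$
defines a strongly continuous unitary representation of $SO(3)$ in $R$. It satisfies
\begin{equation}\label{Erec}
\pi_i(g)=\iota_i(E_{00})+\iota_i(\hat g)\pi_{i+1}(g),\qquad\alpha(\pi_i(g))=\pi_{i+1}(g).
\end{equation}
Let $A_i$ be the \CA\ generated by $Q$, the $\iota_j(M_4)$ with $j<i$, and $\pi_i(S)$. By (\ref{Erec}), $A_i\subset A_{i+1}=\alpha(A_i)$. So $A=\overline{\bigcup_iA_i}$ is separable, contains $U$, and satisfies $\alpha(A)=A$.
\end{Ex}

\begin{Prop}
The algebra $A$ of Example \ref{Ex} is simple, $\tr(A)=0$, and $\alpha\in\Aut(A)$ has the tracial cyclic Rokhlin property.
\end{Prop}

\begin{proof}
The projection $h_{i,n}$ commutes with $A_i$, and $h_{i,n}A_i\subset U$, as one sees on the generators. Let $x\in A_+$ have norm one. Choose a positive $x'$ in some $A_i$ with $\|x-x'\|<1/4$, and then $h=h_{i,n}$ with $\|hx'\|>3/4$. Since $hx'\in hUh$, there is a nonzero projection $q\in hUh$ with $qx'q\ge q/2$. Then $qxq\ge q/4$, so $[q]\le[x]$. As $q$ is full in $U$, $A$ is simple.

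Given a finite subset $\F$ of some $A_j$, choose $h=h_{j,n}$ with $\tau(1-h)<\tau(q)$. Then $[1-h]\le[q]\le[x]$, $h$ commutes with $\F$, and $h\F$ lies in the AF-algebra $hUh$. Thus $\tr(A)=0$.

For a cyclic tower with $l$ levels, take a factor $M_n$ of $Q$ with $l$ dividing $n$, and sum its diagonal matrix units over the residue classes modulo $l$. These projections add up to $1$, are cyclically permuted by $\alpha$, and are asymptotically central in $A$ as $n\to\infty$.
\end{proof}

\begin{Prop}
For $A$ and $\alpha$ as in Example \ref{Ex}, there is no integer $k$ with $\tr(A\rtimes_\alpha\Z)\le k$.
\end{Prop}

\begin{proof}
Put $\pi=\pi_0$. Let $V$ be the $4\times3$ matrix over $B$ with entries $V_{cb}=u\,\iota_{-1}(E_{bc})$, where $0\le c\le3$ and $1\le b\le3$. Then $V^*V=1$. By (\ref{Erec}), $\pi(s)V_{cb}=\sum_{a=1}^3V_{ca}s_{ab}\pi(s)$, that is,
$$
(1_4\otimes\pi(s))V=V(\sigma_1(s)\otimes\pi(s))\qquad(s\in S).
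$$
Moreover $\|1+|S|^{-1}\sum_s\pi(s)\|=2$, because $\pi(s)\iota_0(E_{00})=\iota_0(E_{00})$.

Suppose that $\tr(B)\le k$. Apply Definition \ref{Drank} with $x$ a projection different from $0$ and $1$. Then $g\ne0$, since $\tau\circ\E$ is a faithful trace. Compress by $g$, and compose with a unital completely positive extension to $gBg$ of an irreducible representation of $C$. This produces an asymptotically multiplicative sequence of unital completely positive maps from $B$ to matrix algebras. It is asymptotically isometric, because $B$ is simple by Lemma \ref{Lsimple}.

Fix $\dt>0$ with $\lambda+2\sqrt\dt+2\dt<1$. Take a late term $\phi:B\to M_d$ of the sequence, and put $c_s=\phi(\pi(s))$ and $W=(\phi(V_{cb}))$. We may assume that, for all $s,s'\in S$,
\begin{gather}
\|\phi(\pi(s)\pi(s'))-c_sc_{s'}\|\le\dt,\qquad
\Big\|1+\frac1{|S|}\sum_sc_s\Big\|\ge2-\dt,\label{Emult}\\
W^*W\ge1/4,\qquad\|(1_4\otimes c_s)W-W(\sigma_1(s)\otimes c_s)\|\le\dt.\label{Eint}
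\end{gather}
For a finite dimensional continuous unitary representation $\sigma$ of $SO(3)$, define self-adjoint contractions
$$
H_\sigma=\frac1{|S|}\sum_s\sigma(s)\otimes\pi(s),\qquad
K_\sigma=\frac1{|S|}\sum_s\sigma(s)\otimes c_s .
$$
Let $t_n$ be the largest eigenvalue of $K_{\sigma_n}$. We estimate it from below and from above.

By (\ref{Egap}), the spectrum of $H_\sigma$ lies in $[-\lambda,\lambda]\cup\{1\}$, so $(H_\sigma-\lambda)(1-H_\sigma)\le0$. Applying $\id\otimes\phi$ and using (\ref{Emult}), we get $(K_\sigma-\lambda)(1-K_\sigma)\le\dt$. Hence no $t_n$ lies in the interval $(\lambda+\sqrt\dt,\,1-\sqrt\dt)$, whose length exceeds $2\dt$.

The number $t_n$ is an eigenvalue of $K_{\sigma_{n+1}\otimes\sigma_1}$. Let $\xi$ be a unit eigenvector for it, and put $\eta=(1\otimes W)\xi$. By (\ref{Eint}), $\|\eta\|\ge1/2$ and $\|K_{\sigma_{n+1}\otimes1_4}\eta-t_n\eta\|\le\dt$. Therefore $t_{n+1}\ge t_n-2\dt$. Since $t_0\ge1-\dt$ by (\ref{Emult}), induction gives
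\begin{equation}\label{Elow}
t_n\ge1-\sqrt\dt\qquad(n\ge0).
\end{equation}

The upper bound is a standard Cauchy--Schwarz argument. Regard a unit eigenvector of $K_{\sigma_n}$ for $t_n$ as a $(2n+1)\times d$ matrix $X$. Write $X=Y\Omega$, with $Y=(XX^*)^{1/2}$ and $\Omega$ a partial isometry. Then $\Tr(Y^2)=1$, the rank of $Y$ is at most $d$, and
$$
t_n=\frac1{|S|}\sum_s\Tr(Y\sigma_n(s)Yb_s),\qquad\text{where } b_s=\Omega c_s^{\rm T}\Omega^*,\quad\|b_s\|\le1 .
$$
The Cauchy--Schwarz inequality for $Y^{1/2}\sigma_n(s)Y^{1/2}$ and $Y^{1/2}b_sY^{1/2}$ gives
$$
|\Tr(Y\sigma_n(s)Yb_s)|^2\le\Tr(\sigma_n(s)Y\sigma_n(s)^*Y)\,\Tr(b_sYb_s^*Y),
$$
and the last factor is at most $1$. Only the scalars are fixed under conjugation by $\sigma_n$. Applying (\ref{Egap}) on their orthogonal complement, we obtain
$$
t_n^2\le\frac1{|S|}\sum_s\Tr(\sigma_n(s)Y\sigma_n(s)^*Y)
\le\lambda+\frac{\Tr(Y)^2}{2n+1}\le\lambda+\frac d{2n+1}.
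$$
Since $(1-\sqrt\dt)^2>\lambda$, this contradicts (\ref{Elow}) for large $n$.
\end{proof}

\end{document}
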